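\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the heat kernel asymptotics in multicone domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multicone domain consists of a bounded core and finitely many conical
branches. Collet, Duarte, Mart\'inez, Prat-Waldron and San Mart\'in found the
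exact large time behaviour of the heat kernel, the survival probability and
the rescaled position of a Brownian motion killed on leaving such a domain. We
give a short proof of their three theorems. It rests on It\^o's formula for one
explicit family of test functions and on one inequality comparing the times $t$
and $2t$. It needs no Harnack inequality, no Martin boundary theory and no
formula for the heat kernel of a cone.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $B$ be a Brownian motion in $\RR^n$, $n\ge2$, killed at the first time $T$
at which it leaves a domain $\Omega$. We write $p(t,x,y)$ for its transition
density, so that $\PP_x(B_t\in dy,\,T>t)=p(t,x,y)\,dy$. This is the Dirichlet
heat kernel of $\frac12\Delta$ in $\Omega$.

When $\Omega$ is unbounded, the decay of $p(t,x,y)$ and of $\PP_x(T>t)$ reflects
its shape at infinity. For a cone, separation of variables gives the answer
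\cite{DeB,BS}. Collet, Mart\'inez and San Mart\'in treated Benedicks domains
\cite{CMS99,CMS03} and exterior domains \cite{CMS00}; rates of convergence for
the latter are obtained in \cite{CGQ}. On manifolds with several ends and
Dirichlet or mixed boundary conditions, Dautenhahn and Saloff-Coste \cite{DS}
prove two-sided bounds, which give the order of decay but not a limit. The exact
asymptotics in domains with finitely many conical ends are due to Collet,
Duarte, Mart\'inez, Prat-Waldron and San Mart\'in \cite{CDMPS}, and we know of no
earlier proof other than theirs. Our purpose is to give a simpler one. We first
recall their setting.

For $j=1,\dots,N$, let $\D_j$ be a proper Lipschitz subdomain of the unit sphere
$\Sph^{n-1}$, let $a_j\in\RR^n$ and $R_j\ge0$, and put
\[
V_j=\{r\theta: r>0,\ \theta\in\D_j\},\qquad
\Omega_j=\{a_j+y: y\in V_j,\ |y|>R_j\}.
\]
A connected open set $\Omega$ is a \emph{multicone domain} with \emph{branches}
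$\Omega_1,\dots,\Omega_N$ if these sets are pairwise disjoint and
$\Omega\setminus\overline\Omega_0=\bigcup_{j=1}^N\Omega_j$ for some bounded
domain $\Omega_0\subseteq\Omega$, the \emph{core}.

Let $\sigma$ be the surface measure on $\Sph^{n-1}$. Denote by
$0<\lambda_j^1<\lambda_j^2\le\cdots$ the Dirichlet eigenvalues of
$-\Delta_{\Sph^{n-1}}$ in $\D_j$, and by $(m_j^i)_{i\ge1}$ an orthonormal basis of
$L^2(\D_j,\sigma)$ of corresponding eigenfunctions, with $m_j^1>0$. They are
smooth in $\D_j$ and vanish continuously on $\partial\D_j$. Set
\[
\alpha_j^i=\bigl(\lambda_j^i+(\tfrac n2-1)^2\bigr)^{1/2},\qquad
\kappa_j^i=1+\alpha_j^i-\tfrac n2>0,\qquad
v_j^i(r\theta)=r^{\kappa_j^i}m_j^i(\theta).
\]
Since $\kappa_j^i(\kappa_j^i+n-2)=\lambda_j^i$, the function $v_j^i$ is harmonic
in $V_j$. We drop the upper index when it equals $1$. The \emph{character} of
$\Omega$ is $\alpha=\min_j\alpha_j$, and $\M=\{j:\alpha_j=\alpha\}$ is the set of
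\emph{maximal} indices. Throughout,
\[
\kappa=1+\alpha-\frac n2,\qquad \beta=1+\alpha+\frac n2,\qquad
c_\alpha=\frac1{2^\alpha\Gamma(1+\alpha)} .
\]

Each branch carries a positive function $u_j$ on $\Omega$, determined by the
following property:
\begin{equation}\label{eq:u}
\begin{gathered}
u_j \text{ is harmonic in $\Omega$ and tends to $0$ at every regular point of }
\partial\Omega,\\
\text{and } u_j-v_j(\,\cdot-a_j)\ind_{\Omega_j}\text{ is bounded in }\Omega .
\end{gathered}
\end{equation}
Existence and uniqueness are proved in Corollary~\ref{co:u}. The minimal harmonic
functions $u_j$ of \cite{CDMPS} are defined there by balayage. They satisfy
\eqref{eq:u}, by formulas (1.2)--(1.4) of that paper and the sentence following
them, so they are the same functions.

The following are Theorems 1.1--1.3 of \cite{CDMPS}. In each of them $\Omega$ is
an arbitrary multicone domain.

\begin{theorem}\label{th:kernel}
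Uniformly for $x,y$ in compact subsets of $\Omega$,
\[
\lim_{t\to\infty}t^{1+\alpha}p(t,x,y)
=\frac1{2^\alpha\Gamma(1+\alpha)}\sum_{j\in\M}u_j(x)u_j(y).
\]
\end{theorem}

\begin{theorem}\label{th:exit}
Uniformly for $x$ in compact subsets of $\Omega$,
\[
\lim_{t\to\infty}t^{\kappa/2}\,\PP_x(T>t)
=\frac{\Gamma\bigl(\frac{\kappa+n}2\bigr)}
{2^{\kappa/2}\,\Gamma\bigl(\kappa+\frac n2\bigr)}
\sum_{j\in\M}\Bigl(\int_{\D_j}m_j\,d\sigma\Bigr)u_j(x).
\]
\end{theorem}

\begin{theorem}\label{th:yaglom}
For $1\le j\le N$, uniformly for $(x,y)$ in compact subsets of
$\Omega\times V_j$,
\[
\lim_{t\to\infty}t^{\beta/2}p(t,x,a_j+\sqrt t\,y)
=\ind_\M(j)\,\frac{u_j(x)v_j(y)}{2^\alpha\Gamma(1+\alpha)}\,e^{-|y|^2/2}.
\]
\end{theorem}

The argument in \cite{CDMPS} passes from a cone to a truncated cone and then to
$\Omega$, once for each theorem. It uses the Bessel series for the kernel of a
cone, the parabolic Harnack inequality up to the boundary, ratio limit theorems,
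the Martin boundary of $\Omega$ and estimates for normal derivatives of heat
kernels. We use none of these. Instead we study $p(t,x,\cdot)$ directly on the
scale $\sqrt t$, where the core is negligible. It\^o's formula gives the limit of
its integral against each function $v_j^i(y)e^{-b|y|^2/2}$, $b>0$. The same
integrals, for $i=1$ and $b=1$, yield a global upper bound. This bound provides
compactness and domination, and the integrals identify the limit. All three
theorems follow at once.

Several ingredients have precedents. The upper bound adapts an idea of
\cite[Lemmas 3 and 4]{CMS03}: argue recursively in time, using a harmonic
function where it is large and the recursive bound on the small set that remains.
An inequality between the times $t$ and $2t$ also appears in
\cite[Lemma 4.4]{CDMPS}. Building a harmonic function from a cut-off profile and
a Green potential is the method of \cite{STW} and \cite[Section 3]{DS}.
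Rescaling, extracting a limit and identifying it is a standard scheme for
parabolic equations; see \cite{KV}, and \cite{DR} for exterior domains. Before
they are cut off, our test functions are the classical Gaussian solutions of the
backward heat equation in a cone. What we add is the observation that these
functions alone give both the bound and the limit.

Section~\ref{se:prelim} collects the standard facts we need and introduces the
test functions. Section~\ref{se:bound} proves the upper bound.
Section~\ref{se:multicone} identifies the rescaled limit and proves
Theorem~\ref{th:kernel}. Theorems~\ref{th:exit} and~\ref{th:yaglom} are read off
in Sections~\ref{se:exit} and~\ref{se:yaglom}.

\section{Preliminary results}\label{se:prelim}

The letter $C$ denotes constants that may change from line to line and never
depend on $t$. We use three textbook facts; see \cite{PS} for killed Brownian
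motion and regular points.

First, $p$ is symmetric, satisfies the Chapman--Kolmogorov equation, solves
$\partial_tp=\frac12\Delta p$ in each space variable, and obeys
\begin{equation}\label{eq:gauss}
0\le p(t,x,z)\le(2\pi t)^{-n/2}e^{-|x-z|^2/2t}.
\end{equation}

Second, a solution $\phi$ of the heat equation in a neighbourhood of the cylinder
$Z=[t-\rho^2,t]\times\{w:|w-z|\le\rho\}$ satisfies the interior estimate
\cite[Section 2.3.3]{Ev}
\begin{equation}\label{eq:grad}
|\nabla\phi(t,z)|\le C_n\,\rho^{-1}\sup_Z|\phi| .
\end{equation}

Third, put $\LL=\partial_s+\frac12\Delta$. Let $\phi(s,z)$ be smooth on
$[0,t]\times\Omega$, with $\phi$ and $\LL\phi$ bounded, and suppose that
$\phi(s,z)\to0$, uniformly in $s$, as $z$ tends to any regular point of
$\partial\Omega$. Then
\begin{equation}\label{eq:ito}
\EE_x\bigl[\phi(t,B_t);\,T>t\bigr]
=\phi(0,x)+\EE_x\int_0^{t\wedge T}\LL\phi(s,B_s)\,ds .
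\end{equation}
This is It\^o's formula, applied up to the exit times from relatively compact
sets exhausting $\Omega$. Bounded convergence allows the passage to the limit,
since $B_T$ is almost surely a regular point when $T<\infty$.

Fix $R>\max_jR_j$ such that $\overline\Omega_0\subseteq\{z:|z-a_j|<R\}$ for every
$j$. A point of $\partial\Omega_j$ lies in no branch, because the branches are
open and disjoint. If it belongs to $\Omega$, it must therefore lie in
$\overline\Omega_0$. Hence
\begin{equation}\label{eq:side}
\partial\Omega_j\cap\{z:|z-a_j|\ge R\}\subseteq\partial\Omega .
\end{equation}
We write $Gf(x)=\EE_x\int_0^Tf(B_s)\,ds$ for the Green potential of $f$. The next
lemma is also standard.

\begin{lemma}\label{le:green}
For every closed ball $K$, the function $G\ind_K$ is bounded in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:side}, $\Omega^c$ contains a piece of Lipschitz hypersurface, which a
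Brownian path started nearby crosses within unit time with positive probability.
Thus $x\mapsto\PP_x(B\text{ meets }\Omega^c\text{ during }[1,2])$ is the
convolution of a Gaussian with a bounded nonnegative function that is positive on
an open set. It is continuous and positive, so $\PP_x(T\le2)\ge\eta>0$ for
$x\in K$. Let $S=\int_0^T\ind_K(B_s)\,ds$. The strong Markov property, applied when
the time spent in $K$ first exceeds $2l$, gives
$\PP_x(S>2l+2)\le(1-\eta)\PP_x(S>2l)$ for $l=0,1,\dots$. Hence
$\EE_xS\le2/\eta$ for all $x\in\Omega$.
\end{proof}

\subsection{Test functions in a branch}

Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,R]$ and to $1$ on
$[2R,\infty)$. Define
\[
h_j^i(z)=\chi(|z-a_j|)\,v_j^i(z-a_j)\quad\text{for }z\in\Omega_j,
\qquad h_j^i(z)=0\quad\text{otherwise}.
\]
This function is continuous in $\RR^n$ and vanishes on $\partial\Omega$. By
\eqref{eq:side} it is smooth in $\Omega$, where we set
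$f_j^i=\frac12\Delta h_j^i$.

Since $v_j^i$ is harmonic and homogeneous of degree $\kappa_j^i$, every smooth
function $g$ of $r=|y|$ satisfies
\begin{equation}\label{eq:radial}
\Delta(g\,v_j^i)=\Bigl(g''+\frac{d-1}r\,g'\Bigr)v_j^i\quad\text{in }V_j,
\qquad d=2\kappa_j^i+n=2(1+\alpha_j^i).
\end{equation}
No angular derivative of $v_j^i$ appears here. Taking $g=\chi$, we see that
$f_j^i$ is bounded and vanishes outside the ball $\{|z-a_j|\le2R\}$.

\begin{lemma}\label{le:test}
Fix $j$, $i$ and $b>0$, and let
\[
J_j^i(t,x;b)=\int_\Omega p(t,x,z)\,h_j^i(z)\,e^{-b|z-a_j|^2/2t}\,dz .
\]
Then $J_j^i(t,x;b)$ is bounded for $t\ge1$ and $x$ in any bounded subset of
$\Omega$. Moreover, for every $x\in\Omega$,
\begin{equation}\label{eq:test}
\lim_{t\to\infty}J_j^i(t,x;b)
=(1+b)^{-1-\alpha_j^i}\,\bigl(h_j^i+Gf_j^i\bigr)(x).
\end{equation}
\end{lemma}

\begin{proof}
We omit the indices $i,j$ on $J,h,f,v$, and write $r=|z-a_j|$. Let $t\ge1$ and
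$\tau=t+t/b$. With $d$ as in \eqref{eq:radial}, put
\[
g_t(s,r)=\Bigl(1-\frac s\tau\Bigr)^{-d/2}
\exp\Bigl(-\frac{r^2}{2(\tau-s)}\Bigr),\qquad 0\le s\le t .
\]
This is a multiple of the backward heat kernel in dimension $d$, so
$\partial_sg_t+\frac12\bigl(\partial_r^2+\frac{d-1}r\partial_r\bigr)g_t=0$. Also
\[
0<g_t\le(1+b)^{d/2},\qquad g_t(t,r)=(1+b)^{d/2}e^{-br^2/2t},\qquad
\lim_{t\to\infty}g_t(s,r)=1 .
\]
The function $\phi_t(s,z)=g_t(s,r)h(z)$ is bounded on $[0,t]\times\Omega$. By
\eqref{eq:radial},
\[
\LL\phi_t=g_t\,\Bigl(f-\frac{r\chi'(r)\,v(z-a_j)}{\tau-s}\Bigr)
\quad\text{in }\Omega_j,
\]
and $\LL\phi_t=0$ in the rest of $\Omega$. As $\tau-s\ge t/b$, we have
$|\LL\phi_t|\le C\ind_K$ with $K=\{r\le2R\}$, and $\LL\phi_t(s,z)\to f(z)$ as
$t\to\infty$ for fixed $(s,z)$. Formula \eqref{eq:ito} reads
\[
(1+b)^{d/2}J(t,x;b)
=h(x)\,e^{-|x-a_j|^2/2\tau}+\EE_x\int_0^{t\wedge T}\LL\phi_t(s,B_s)\,ds .
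\]
The right side is at most $|h(x)|+C\,G\ind_K(x)$ in absolute value. Both claims now
follow from Lemma~\ref{le:green} and dominated convergence.
\end{proof}

\section{An upper bound in multicone domains}\label{se:bound}

\begin{lemma}\label{le:bound}
For every bounded set $K\subseteq\Omega$ there is a constant $C$ such that
\begin{equation}\label{eq:bound}
p(t,x,z)\le C\,t^{-\beta/2}e^{-|z|/\sqrt t},
\qquad t\ge1,\ x\in K,\ z\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
A(t)=\sup_{x\in K,\,z\in\Omega}t^{\beta/2}e^{|z|/\sqrt t}\,p(t,x,z).
\]
By \eqref{eq:gauss}, $A$ is bounded on compact subintervals of $[1,\infty)$. It is
therefore enough to find $t_0\ge1$ and $C_0$ such that
\begin{equation}\label{eq:doubling}
A(2t)\le C_0+\tfrac12A(t),\qquad t\ge t_0,
\end{equation}
for then $A\le\max\{2C_0,\sup_{[1,2t_0]}A\}$ by induction over dyadic intervals.

The inequality $q^2\ge q-\frac14$, with $q=|z-w|/\sqrt{2t}$, and \eqref{eq:gauss}
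give $p(t,w,z)\le t^{-n/2}e^{(|w|-|z|)/\sqrt{2t}}$. We insert this in the
Chapman--Kolmogorov equation for $p(2t,x,z)$. Since $\beta-n=\kappa$, we get
\begin{equation}\label{eq:step}
A(2t)\le2^{\beta/2}\sup_{x\in K}\int_\Omega
t^{\kappa/2}e^{|w|/\sqrt{2t}}\,p(t,x,w)\,dw .
\end{equation}
Choose compact sets $L_j\subseteq V_j$ so large that
\[
\sum_{j=1}^N\int_{V_j\setminus L_j}e^{-|y|/4}\,dy<2^{-1-\beta/2}.
\]
Put $Q_t=\bigcup_j(a_j+\sqrt t\,L_j)$, and take $t$ so large that
$\sqrt t\,|y|\ge2R$ on every $L_j$. We split the integral in \eqref{eq:step} along
$Q_t$.

Outside $Q_t$ we use the definition of $A(t)$ and $1-1/\sqrt2>1/4$. This part of
the integral is at most
\[
A(t)\,t^{-n/2}\int_{\Omega\setminus Q_t}e^{-|w|/(4\sqrt t)}\,dw
\le A(t)\Bigl(t^{-n/2}\,|\overline\Omega_0|
+\sum_{j=1}^Ne^{|a_j|/(4\sqrt t)}\int_{V_j\setminus L_j}e^{-|y|/4}\,dy\Bigr),
\]
which is at most $2^{-1-\beta/2}A(t)$ for large $t$.

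On $Q_t$ we use the test functions. If $w=a_j+\sqrt t\,y$ with $y\in L_j$, then
$|w|/\sqrt t\le C$ and
$h_j(w)=t^{\kappa_j/2}v_j(y)\ge t^{\kappa/2}\min_{L_j}v_j$. This minimum is
positive, so
\[
t^{\kappa/2}e^{|w|/\sqrt{2t}}\le C\,h_j(w)\,e^{-|w-a_j|^2/2t}.
\]
As $h_j\ge0$ everywhere, this part of the integral is at most
$C\sum_jJ_j^1(t,x;1)$, which is bounded for $x\in K$ by Lemma~\ref{le:test}. This
proves \eqref{eq:doubling}.
\end{proof}

We can now recognise the function in \eqref{eq:test} when $i=1$.

\begin{corollary}\label{co:u}
Exactly one function satisfies \eqref{eq:u}, namely $u_j=h_j+Gf_j$. It is
positive in $\Omega$.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:green}, $Gf_j$ is bounded. Since $f_j$ is smooth in $\Omega$, we
have $\frac12\Delta Gf_j=-f_j$, so $h_j+Gf_j$ is harmonic. The Markov property
gives $|Gf_j(x)|\le C(\e+\PP_x(T>\e))$ for every $\e>0$, so $Gf_j$ tends to $0$ at
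regular boundary points. Finally $h_j-v_j(\cdot-a_j)\ind_{\Omega_j}$ is bounded.
Thus $h_j+Gf_j$ satisfies \eqref{eq:u}. It is nonnegative by \eqref{eq:test} and
unbounded, hence positive because $\Omega$ is connected.

If $\phi$ is the difference of two solutions of \eqref{eq:u}, then \eqref{eq:ito}
gives $|\phi(x)|\le C\,\PP_x(T>t)$. Integrating \eqref{eq:bound} in $z$ shows that
$\PP_x(T>t)\le Ct^{-\kappa/2}$. So $\phi=0$.
\end{proof}

\section{Asymptotics in multicone domains}\label{se:multicone}

For $x\in\Omega$ and $y\in V_j$ put
\[
F_t^j(x,y)=t^{\beta/2}p(t,x,a_j+\sqrt t\,y),\qquad
F^j(x,y)=\ind_\M(j)\,c_\alpha\,u_j(x)\,v_j(y)\,e^{-|y|^2/2},
\]
with the convention that $F_t^j(x,y)=0$ if $a_j+\sqrt t\,y\notin\Omega_j$. For
$j\in\M$ we have $2\kappa+n-1=2\alpha+1$, so polar coordinates give
\begin{equation}\label{eq:gamma}
c_\alpha\int_{V_j}v_j(y)^2e^{-q|y|^2/2}\,dy
=c_\alpha\int_0^\infty r^{2\alpha+1}e^{-qr^2/2}\,dr=q^{-1-\alpha},\qquad q>0 .
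\end{equation}

\begin{lemma}\label{le:profile}
As $t\to\infty$, $F_t^j\to F^j$ uniformly on compact subsets of
$\Omega\times V_j$. Moreover, for every compact $K\subseteq\Omega$,
\begin{equation}\label{eq:L1}
\lim_{t\to\infty}\int_{V_j}\sup_{x\in K}|F_t^j(x,y)-F^j(x,y)|\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:bound},
\begin{equation}\label{eq:dom}
0\le F_t^j(x,y)\le Ce^{-|y|},\qquad t\ge1,\ x\in K,\ y\in V_j .
\end{equation}
So \eqref{eq:L1} will follow from the first claim by dominated convergence.

Lemma~\ref{le:bound} also bounds $p(s,x,z)$ by $Ct^{-\beta/2}$ for
$1\le t/2\le s\le t$, $z\in\Omega$ and $x$ in a bounded set. Given a compact subset
of $\Omega\times V_j$, apply \eqref{eq:grad} in the variable $x$ with
$\rho=\delta$, and in the variable $z$ with $\rho=\delta\sqrt t$, where $\delta>0$
is small. This bounds $\nabla_xF_t^j$ and $\nabla_yF_t^j$ on that set, uniformly for
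large $t$. By the Arzel\`a--Ascoli theorem, every sequence of times tending to
infinity has a subsequence along which $F_t^j$ converges locally uniformly to a
continuous function $F$. It remains to show that $F=F^j$.

Fix $x\in\Omega$, $i\ge1$ and $b>0$. The substitution $z=a_j+\sqrt t\,y$ gives
\[
\int_{V_j}F_t^j(x,y)\,\chi(\sqrt t\,|y|)\,v_j^i(y)\,e^{-b|y|^2/2}\,dy
=t^{(\kappa-\kappa_j^i)/2}\,J_j^i(t,x;b).
\]
Here $\kappa_j^i\ge\kappa$, with equality exactly when $i=1$ and $j\in\M$. We let
$t\to\infty$ along the subsequence, using \eqref{eq:dom} on the left, and
Lemma~\ref{le:test} and Corollary~\ref{co:u} on the right:
\begin{equation}\label{eq:moments}
\int_{V_j}F(x,y)\,v_j^i(y)\,e^{-b|y|^2/2}\,dy=
\begin{cases}
(1+b)^{-1-\alpha}\,u_j(x)&\text{if $i=1$ and $j\in\M$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
By \eqref{eq:gamma} and the orthogonality of the $m_j^i$, the function $F^j$
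satisfies the same identities. Hence
\[
\psi_i(r)=r^{\kappa_j^i+n-1}\int_{\D_j}(F-F^j)(x,r\theta)\,m_j^i(\theta)\,
\sigma(d\theta)
\]
satisfies $\int_0^\infty\psi_i(r)e^{-br^2/2}\,dr=0$ for all $b>0$. By
\eqref{eq:dom}, $\psi_i$ is continuous and integrable on $(0,\infty)$, so
$\psi_i=0$ by uniqueness of Laplace transforms. This holds for every $i$, and
$(m_j^i)_{i\ge1}$ is a basis of $L^2(\D_j,\sigma)$. Therefore $F=F^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kernel}}

Let $x,x'$ range over a compact set $K\subseteq\Omega$. By symmetry and the
Chapman--Kolmogorov equation,
$p(2t,x,x')=\int_\Omega p(t,x,z)\,p(t,x',z)\,dz$. The integral over
$\Omega\cap\overline\Omega_0$ is $O(t^{-\beta})$ by Lemma~\ref{le:bound}. In the
branch $\Omega_j$ we substitute $z=a_j+\sqrt t\,y$. Since $\beta-n/2=1+\alpha$,
\[
t^{1+\alpha}p(2t,x,x')
=\sum_{j=1}^N\int_{V_j}F_t^j(x,y)\,F_t^j(x',y)\,dy+O(t^{-n/2}).
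\]
By \eqref{eq:L1} and \eqref{eq:dom}, the right side converges uniformly on
$K\times K$ to
\[
\sum_{j\in\M}c_\alpha^2\,u_j(x)u_j(x')\int_{V_j}v_j(y)^2e^{-|y|^2}\,dy
=2^{-1-\alpha}c_\alpha\sum_{j\in\M}u_j(x)u_j(x'),
\]
where we used \eqref{eq:gamma} with $q=2$. Multiplying by $2^{1+\alpha}$ gives the
theorem. \qed

\section{Asymptotics for the exit time}\label{se:exit}

\subsection{Proof of Theorem~\ref{th:exit}}

We split $\PP_x(T>t)=\int_\Omega p(t,x,z)\,dz$ in the same way. Uniformly for $x$ in
a compact set,
\[
t^{\kappa/2}\,\PP_x(T>t)=\sum_{j=1}^N\int_{V_j}F_t^j(x,y)\,dy+O(t^{-n/2}).
\]
By \eqref{eq:L1}, this converges uniformly to
\[
\sum_{j=1}^N\int_{V_j}F^j(x,y)\,dy
=c_\alpha\int_0^\infty r^{\kappa+n-1}e^{-r^2/2}\,dr\
\sum_{j\in\M}\Bigl(\int_{\D_j}m_j\,d\sigma\Bigr)u_j(x).
\]
The radial integral equals $2^{(\kappa+n)/2-1}\Gamma(\frac{\kappa+n}2)$, and
$1/c_\alpha=2^{\kappa+n/2-1}\Gamma(\kappa+\frac n2)$. Their quotient is the
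constant in the theorem. \qed

\section{The renormalized Yaglom limit}\label{se:yaglom}

\subsection{Proof of Theorem~\ref{th:yaglom}}

For $y$ in a compact subset of $V_j$ and $t$ large, $a_j+\sqrt t\,y\in\Omega_j$. The
theorem is therefore the first claim of Lemma~\ref{le:profile}. \qed

\subsection{Convergence of the conditioned process}

For a Borel set $E\subseteq V_j$ we have
\[
\PP_x\Bigl(B_t\in\Omega_j,\ \frac{B_t-a_j}{\sqrt t}\in E\ \Big|\ T>t\Bigr)
=\frac{\int_EF_t^j(x,y)\,dy}{t^{\kappa/2}\,\PP_x(T>t)} .
\]
Condition on $T>t$, and consider the pair formed by the index $j$ of the branch
containing $B_t$ and the position $(B_t-a_j)/\sqrt t$. By \eqref{eq:L1} and
Theorem~\ref{th:exit}, its law converges in total variation to the law whose
density is proportional to
\[
u_j(x)\,v_j(y)\,e^{-|y|^2/2},\qquad j\in\M,\ y\in V_j .
\]
This recovers the weak convergence stated in \cite[Section 6.2]{CDMPS}.

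\end{document}
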